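\documentclass[leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\tB}{\tau_{\rm BCOV}}
\newcommand{\oM}{\overline{M}}

\begin{document}

\title[A Koecher principle for BCOV invariants]
{Degenerations of Calabi-Yau manifolds and a Koecher principle for BCOV invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a one-parameter degeneration of Calabi-Yau manifolds, the logarithm of the BCOV invariant has a logarithmic singularity
with rational coefficient. We prove that these coefficients, and the BCOV invariant itself up to a constant, are determined by
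the variation of Hodge structure and the finitely many coefficients along the boundary divisors of the Baily-Borel compactification.
We also prove that the moduli spaces of Calabi-Yau threefolds with Euler number greater than $-24$ are quasi-affine,
and we prove Lu's conjecture on complete Weil-Petersson metrics for Calabi-Yau threefolds with three moduli.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
The genus one mirror conjecture of Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV93}, \cite{BCOV94} relates a combination of analytic torsions
to the enumeration of elliptic curves. Its analytic side is the {\em BCOV invariant} $\tB$, a function on the moduli space constructed
by Fang-Lu-Yoshikawa \cite{FLY08} for Calabi-Yau threefolds and by Eriksson-Freixas i Montplet-Mourougane \cite{EFM21} in all dimensions.
The form $dd^{c}\log\tB$ is a combination of Chern forms of Hodge bundles.
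This leaves $\log\tB$ undetermined by a pluriharmonic function, which has to be fixed by conditions at infinity.
\par
Yoshikawa \cite{Yoshikawa15} proved that every algebraic degeneration of Calabi-Yau threefolds satisfies
$$
\log\tB(X_{t})=\alpha\,\log|t|^{2}+O\left(\log(-\log|t|)\right)
\qquad(t\to0)
$$
with $\alpha\in{\bf Q}$, and he computed $\alpha$ on a semi-stable reduction. We call $\alpha$ the {\em exponent} of the degeneration.
Simpler formulae and the extension to all dimensions are found in \cite{LiuXia19}, \cite{EFM21},
and the case of isolated singularities was recently studied in \cite{EF26}.
Each of these formulae needs a good model of the degeneration at hand.
When there are at least two moduli, there are infinitely many divisors at infinity on the various compactifications,
and such models are rarely available for all of them.
\par
In this article, we study the relations among the exponents of different degenerations and their consequences for the moduli space.
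We now state the results.
\par
Let $M$ be a connected component of the moduli space of polarized Calabi-Yau $n$-folds, $n\geq3$, with level structure (see Section~\ref{sect:1.1}).
Set $h=\dim M>0$, and let $\chi$ be the Euler number of its members.
By Bakker-Filipazzi-Mauri-Tsimerman \cite{BFMT25}, $M$ has a normal projective compactification $Y$ on which the Griffiths bundle is ample.
We call the prime divisors of $Y$ contained in $Y\setminus M$ the {\em Baily-Borel divisors}.
They correspond to the degenerations for which the graded pieces of the limit mixed Hodge structures still have $h-1$ moduli.
For a Baily-Borel divisor $E$, let $\alpha_{E}$ be the exponent of a disc transversal to $E$ at a general point.
Let $\pi\colon\oM\to Y$ be a resolution such that $\oM\setminus M$ is a simple normal crossing divisor.

\begin{theorem}[Koecher principle]
\label{main:theorem:1}
The following hold.
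\begin{itemize}
\item[(1)]
There is a unique ${\bf Q}$-divisor $B$ on $\oM$ which has degree zero on every curve contracted by $\pi$
and satisfies $\pi_{*}B=\sum_{E}\alpha_{E}E$.
The exponent of every degeneration $\varphi\colon\varDelta\to\oM$ is equal to ${\rm ord}_{0}\,\varphi^{*}B$.
\item[(2)]
If a degeneration with limit $y\in Y$ has exponent $\alpha\not=0$, then $y$ lies on a Baily-Borel divisor $E$ such that
$\alpha_{E}$ has the same sign as $\alpha$.
If $\alpha_{E}\geq0$ for all $E\ni y$ and one of them is positive, then every degeneration with limit $y$ has positive exponent.
\item[(3)]
Let $v$ be a real smooth function on $M$ with $dd^{c}v=dd^{c}\log\tB$.
If $v=\alpha_{E}\log|t|^{2}+o(\log|t|)$ on the discs transversal to each Baily-Borel divisor $E$ at its general points,
then $v-\log\tB$ is constant.
\end{itemize}
\end{theorem}

In (3), nothing is assumed along the rest of the boundary, not even a growth condition.
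This is the analogy with Koecher's theorem on modular forms.
When $h\geq2$, a boundary divisor whose limit mixed Hodge structures are of Hodge-Tate type is contracted in $Y$.
For threefolds, this covers the large complex structure limit.
Its exponents, which mirror symmetry expresses by the second Chern class of the mirror, are therefore forced by the other degenerations.
\par
Fang-Lu \cite{FangLu05} proved that the moduli space of Calabi-Yau threefolds with $\chi>-24$ contains no complete curves.
The divisor $B$ gives more, namely the analogue of the theorem of Borcherds \cite{Borcherds96} for Enriques surfaces.

\begin{theorem}
\label{main:theorem:2}
Every connected component of the coarse moduli space of polarized Calabi-Yau threefolds with $\chi>-24$ is quasi-affine.
The same holds in every odd dimension, provided that $H^{2p}(X)=H^{p,p}(X)$ for all $p$.
\end{theorem}

Lu \cite{Lu05} conjectured that the Weil-Petersson metric on a moduli space of Calabi-Yau threefolds is locally symmetric whenever it is complete.
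Complete examples with three moduli are given by Borcea's resolutions of $(E_{1}\times E_{2}\times E_{3})/({\bf Z}/2)^{2}$,
where the $E_{i}$ are elliptic curves \cite{Borcea92}.
We prove the conjecture for three moduli, and we show that the local geometry is always that of these examples.
Let ${\mathfrak H}$ be the upper half-plane.

\begin{theorem}
\label{main:theorem:3}
Let $n=3$ and $h^{2,1}=3$. If the Weil-Petersson metric of $M$ is complete, then it is locally symmetric.
The universal covering of $M$ is ${\mathfrak H}^{3}$, on which
$$
\omega_{\rm WP}=-dd^{c}\log(\Im z_{1}\,\Im z_{2}\,\Im z_{3}),
\qquad
\tB=(\Im z_{1}\,\Im z_{2}\,\Im z_{3})^{4+\frac{\chi}{12}}\,|\Psi|^{2}
$$
for a nowhere vanishing holomorphic function $\Psi$.
\end{theorem}

Two questions are left open here.
In view of the non-negativity of the second Chern class of the mirror, one expects $\alpha\geq0$ for all degenerations of Calabi-Yau threefolds.
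We have not been able to prove this. Theorem~\ref{main:theorem:1}\,(2) only reduces it to the Baily-Borel divisors.
Nor do we prove Lu's conjecture for $h^{2,1}\not=3$.
\par
All three proofs rest on one fact: the exponents are the multiplicities of a divisor numerically equivalent to a combination of Hodge bundles.
For $h=1$, this is the current equation of \cite{FLY08}.
Theorems~\ref{main:theorem:1} and \ref{main:theorem:2} follow by combining it with the semi-ampleness theorem of \cite{BFMT25}, which is their deep input.
For Theorem~\ref{main:theorem:3}, completeness bounds the Yukawa coupling from above, as was found by Lu \cite{Lu05}.
The BCOV invariant and the Hodge index theorem bound its mean value from below, and for three moduli the two bounds coincide.
The values of the exponents are never needed.
\par
Section~\ref{sect:1} collects the known results that we use. The divisor $B$ is constructed in Section~\ref{sect:2}.
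Theorems~\ref{main:theorem:1}, \ref{main:theorem:2} and \ref{main:theorem:3} are proved in Sections~\ref{sect:3}, \ref{sect:4} and \ref{sect:5}, respectively.

\section{BCOV invariants and Hodge bundles}
\label{sect:1}

We set $dd^{c}=\frac{\sqrt{-1}}{2\pi}\partial\bar{\partial}$.
The unit disc is denoted by $\varDelta$, and $\varDelta^{*}=\varDelta\setminus\{0\}$.
Line bundles are written additively, and $\equiv$ denotes numerical equivalence.

\subsection{Moduli spaces of Calabi-Yau manifolds}
\label{sect:1.1}
A {\em Calabi-Yau $n$-fold} is a connected projective manifold $X$ of dimension $n\geq3$
with trivial canonical bundle and with $h^{0,q}(X)=0$ for $0<q<n$.
Fix $\ell\geq3$. Let $M$ be a connected component of the coarse moduli space of polarized Calabi-Yau $n$-folds
with a level $\ell$ structure on $H^{*}(X,{\bf Z})/{\rm Torsion}$. It is quasi-projective \cite{Viehweg95}.
\par
An automorphism preserving the polarization and the level structure has finite order, so it acts trivially on $H^{*}(X,{\bf C})$.
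It therefore acts trivially on $H^{1}(X,TX)$ and on the smooth Kuranishi space.
Hence $M$ is smooth of dimension $h=h^{n-1,1}$, and $H^{k}(X,{\bf Z})/{\rm Torsion}$ defines a polarizable variation of Hodge structure ${\bf H}^{k}$ on $M$.
The period map of ${\bf H}^{n}$ is an immersion.
\par
Let $\oM$ be a smooth projective compactification of $M$ whose boundary $D=\sum_{i}D_{i}$ is a simple normal crossing divisor.
Set $D_{i}^{o}=D_{i}\setminus\bigcup_{j\not=i}D_{j}$.
The local monodromies are quasi-unipotent and congruent to $1$ modulo $\ell$, hence unipotent.
Let $N_{i}$ be the logarithm of the monodromy around $D_{i}$.
By a {\em degeneration}, we mean a holomorphic map $\varphi\colon\varDelta\to\oM$ with $\varphi(\varDelta^{*})\subset M$.
Every algebraic one-parameter degeneration of polarized Calabi-Yau $n$-folds gives such a map after a finite base change,
which multiplies the exponent by the ramification index.

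\subsection{Hodge bundles}
\label{sect:1.2}
Let ${\mathcal F}^{p}_{k}$ be the canonical extension to $\oM$ of the Hodge filtration of ${\bf H}^{k}$. We set
$$
L={\mathcal F}^{n}_{n},
\qquad
\Lambda_{k}=\sum_{p\geq1}\det{\mathcal F}^{p}_{k},
\qquad
\Lambda=\sum_{k}\Lambda_{k}.
$$
Then $\Lambda$ is the Griffiths bundle of $\bigoplus_{k}{\bf H}^{k}$.
On $M$ these bundles carry the Hodge metrics, whose Chern forms are denoted by $c_{1}(\cdot)$.
The Weil-Petersson form is $\omega_{\rm WP}=c_{1}(L)$. We use the following facts.
\begin{itemize}
\item[(H1)]
If $D=\{t_{1}\cdots t_{r}=0\}$ locally and $e$ is a local frame of $\det{\mathcal F}^{p}_{k}$,
then $\log\|e\|=O(\log(-\log|t_{1}\cdots t_{r}|))$. See \cite{Schmid73}, \cite{CKS86}.
\item[(H2)]
For any polarized variation, every $c_{1}(\det{\mathcal F}^{p})$ is semi-positive.
Its null directions are those in which the Higgs field ${\rm Gr}_{F}^{p}\to{\rm Gr}_{F}^{p-1}$ vanishes \cite{Griffiths70}.
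In particular, $c_{1}(L)$ and $c_{1}(\Lambda)$ are K\"ahler forms on $M$.
\item[(H3)]
For a polarized variation with unipotent local monodromies on the complement of a normal crossing divisor in a projective manifold,
the Chern numbers of the canonically extended Hodge bundles are the integrals of the corresponding Chern forms.
See \cite[Cor.\,5.23]{CKS86}, \cite[Th.\,5.20]{Kollar85}.
\item[(H4)]
On $D_{i}^{o}$, the graded pieces ${\rm Gr}^{W}$ for the weight filtration of $N_{i}$ are polarizable variations of Hodge structure.
The restriction of ${\mathcal F}^{p}_{k}/{\mathcal F}^{p+1}_{k}$ to $D_{i}$ has a filtration whose quotients are
the canonical extensions of the bundles ${\rm Gr}_{F}^{p}{\rm Gr}^{W}$. See \cite{Schmid73}, \cite{CKS86}, \cite{Kashiwara85}.
\item[(H5)]
The Griffiths bundle $\Lambda$ is semi-ample on $\oM$ \cite[Cor.\,1.3]{BFMT25}.
\end{itemize}

\begin{lemma}
\label{lemma:nef}
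Let $P$ be a rational linear combination of the bundles $\det{\mathcal F}^{p}_{k}$.
If $c_{1}(P)\geq0$ on $M$, then $P$ is nef on $\oM$.
\end{lemma}

\begin{proof}
This is standard. A local weight $\psi=-\log\|e\|^{2}$ of $P$ is plurisubharmonic outside $D$.
By (H1), $\psi+\epsilon\log|t_{1}\cdots t_{r}|$ extends plurisubharmonically across $D$ for every $\epsilon>0$.
The maximum principle on polydiscs bounds these functions from above, uniformly as $\epsilon\to0$.
Hence $\psi$ extends plurisubharmonically, and its Lelong numbers vanish by (H1).
A class containing a closed positive current with zero Lelong numbers is nef \cite{Demailly92}.
\end{proof}

\subsection{BCOV invariants}
\label{sect:1.3}
The BCOV invariant is obtained from the product $\prod_{p}\tau(X,\Omega_{X}^{p})^{(-1)^{p}p}$ of analytic torsions
by multiplying factors which remove the dependence on the K\"ahler metric \cite[\S4]{FLY08}, \cite[\S5]{EFM21}.
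It is a positive smooth function on $M$. We need only the two properties below.
Define a ${\bf Q}$-line bundle on $\oM$ by
\begin{equation}
\label{eqn:BCOV:bundle}
{\mathcal B}=\frac{\chi}{12}\,L-\sum_{k}(-1)^{k}\Lambda_{k}.
\end{equation}

\begin{theorem}[{\cite[\S4]{FLY08}, \cite[\S5]{EFM21}}]
\label{thm:curvature}
On $M$, one has $dd^{c}\log\tB=-c_{1}({\mathcal B})$.
\end{theorem}

\begin{theorem}[{\cite[Th.\,0.1]{Yoshikawa15}, \cite[Th.\,6.5, Prop.\,6.8]{EFM21}}]
\label{thm:exponent}
For a projective family over a compact Riemann surface whose general fiber is a Calabi-Yau $n$-fold,
and for a local parameter $t$ at any point of the base, there exists $\alpha\in{\bf Q}$ with
$\log\tB(X_{t})=\alpha\log|t|^{2}+O(\log(-\log|t|))$ as $t\to0$.
\end{theorem}

Every algebraic curve in $M$ carries a projective family after a finite covering and the removal of finitely many points.
So Theorem~\ref{thm:exponent} applies to every branch at infinity of such a curve.

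\section{The BCOV divisor}
\label{sect:2}

\begin{proposition}
\label{prop:BCOV:divisor}
There is a ${\bf Q}$-divisor $B=\sum_{i}\alpha_{i}D_{i}$ on $\oM$ with $B\equiv{\mathcal B}$ such that, for every degeneration $\varphi$,
\begin{equation}
\label{eqn:exponent}
\log\tB(\varphi(t))=({\rm ord}_{0}\,\varphi^{*}B)\,\log|t|^{2}+O\left(\log(-\log|t|)\right)
\qquad(t\to0).
\end{equation}
\end{proposition}

\begin{proof}
{\em (Step 1) }
Near a point of $D$, choose regular algebraic functions $t_{1},\ldots,t_{h}$ which are coordinates on a polydisc,
with $D=\{t_{1}\cdots t_{r}=0\}$.
Let $e$ be a local frame of ${\mathcal B}$, that is, a formal twelfth root of a frame of $12{\mathcal B}$.
By Theorem~\ref{thm:curvature}, the function $u=\log\tB-\log\|e\|^{2}$ is pluriharmonic on $(\varDelta^{*})^{r}\times\varDelta^{h-r}$.
After removing the periods of its conjugate, we can write
\begin{equation}
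\label{eqn:local:form}
u=\sum_{j=1}^{r}a_{j}\log|t_{j}|^{2}+\Re f,
\end{equation}
where $a_{j}\in{\bf R}$ and $f$ is holomorphic on $(\varDelta^{*})^{r}\times\varDelta^{h-r}$.
\par{\em (Step 2) }
Fix $j\leq r$, and fix the values of all coordinates except $t_{j}$, those of $t_{1},\ldots,t_{r}$ being non-zero.
This gives a branch of an algebraic curve. By Theorem~\ref{thm:exponent} and (H1), we have $\Re f=O(\log|t_{j}|)$ on it.
Hence $\exp f$ is meromorphic at $t_{j}=0$. Its order is zero because $f$ is single-valued, so $f$ has a removable singularity there.
Thus the Laurent series of $f$ contains no negative power of any $t_{j}$, and $f$ is holomorphic on $\varDelta^{h}$.
\par
It follows that $a_{j}$ is the exponent of these branches. So it is rational and depends only on the component $D_{i}\supset\{t_{j}=0\}$.
We denote it by $\alpha_{i}$. Then \eqref{eqn:exponent} follows from \eqref{eqn:local:form} and (H1).
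\par{\em (Step 3) }
Equip $({\mathcal B}-B)|_{M}={\mathcal B}|_{M}$ with the metric $\tB^{-1}\|\cdot\|^{2}$.
By \eqref{eqn:local:form}, the squared norm of the local frame $e\prod_{j}t_{j}^{a_{j}}$ of ${\mathcal B}-B$ is $\exp(-\Re f)$.
So this metric extends to a smooth flat metric on $\oM$, and ${\mathcal B}-B\equiv0$.
\end{proof}

\begin{definition}
We call $B$ the {\em BCOV divisor} of $\oM$.
\end{definition}

\section{A Koecher principle}
\label{sect:3}

\subsection{The Baily-Borel compactification}
\label{sect:3.1}
By (H5), there is a morphism $\pi\colon\oM\to Y$ with connected fibers onto a normal projective variety,
such that $\Lambda$ is the pullback of an ample ${\bf Q}$-line bundle.
A curve is contracted by $\pi$ if and only if $\Lambda$ has degree zero on it. By (H2) and (H3), such a curve does not meet $M$.
By Zariski's main theorem, $\pi$ maps $M$ isomorphically onto an open subset of $Y$, and $\pi^{-1}(\pi(M))=M$.
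The variety $Y$ does not depend on $\oM$, because canonical extensions commute with pullback.
\par
A component $D_{i}$ is mapped onto a divisor if and only if $\Lambda^{h-1}\cdot D_{i}>0$.
By (H2), (H3) and (H4), this means that the period map of ${\rm Gr}^{W}$ on $D_{i}^{o}$ is generically an immersion.
This is the description of Baily-Borel divisors given in the Introduction.

\begin{lemma}
\label{lemma:trivial:on:fibers}
If a curve $C\subset\oM$ is contracted by $\pi$, then $B\cdot C=0$.
\end{lemma}

\begin{proof}
The bundles $\det{\mathcal F}^{p}_{k}$, $p\geq1$, are nef by (H2) and Lemma~\ref{lemma:nef}, and their sum $\Lambda$ has degree zero on $C$.
So each of them has degree zero on $C$. By \eqref{eqn:BCOV:bundle} and Proposition~\ref{prop:BCOV:divisor}, we get $B\cdot C={\mathcal B}\cdot C=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:theorem:1}}
\label{sect:3.2}
We use the negativity lemma \cite[Lemma 3.39]{KM98} in the following form.
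Let $U\subset Y$ be Zariski open, and let $Z$ be a ${\bf Q}$-divisor on $\pi^{-1}(U)$ of degree zero on all contracted curves.
Then $Z$ is effective if and only if $\pi_{*}Z$ is effective.
In that case, each fiber of $\pi$ over $U$ is either contained in ${\rm Supp}\,Z$ or disjoint from it.
\par{\em Proof of (1). }
By Proposition~\ref{prop:BCOV:divisor} and Lemma~\ref{lemma:trivial:on:fibers}, the BCOV divisor has all the required properties.
If $B'$ also has degree zero on the contracted curves and $\pi_{*}B'=\pi_{*}B$, then both $B-B'$ and $B'-B$ are effective. Hence $B'=B$.
\par{\em Proof of (2). }
Let $U$ be the complement in $Y$ of the Baily-Borel divisors not containing $y$.
If $\alpha_{E}\geq0$ for all $E\ni y$, then $B$ is effective on $\pi^{-1}(U)$.
By \eqref{eqn:exponent}, every degeneration with limit $y$ then has $\alpha\geq0$.
The same argument for $-B$ gives $\alpha\leq0$ when $\alpha_{E}\leq0$ for all $E\ni y$. This proves the first assertion.
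\par
Under the hypothesis of the second assertion, $B$ is effective on $\pi^{-1}(U)$,
and its support contains the proper transform of some $E\ni y$, which meets $\pi^{-1}(y)$.
Hence $\pi^{-1}(y)\subset{\rm Supp}\,B$, and $\alpha>0$ by \eqref{eqn:exponent}.
\par{\em Proof of (3). }
The function $w=v-\log\tB$ is pluriharmonic on $M$.
Near a general point of a Baily-Borel divisor $E=\{t_{1}=0\}$, the variety $Y$ is smooth, and $w=a\log|t_{1}|^{2}+\Re f$ as in \eqref{eqn:local:form}.
On transversal discs, $w=o(\log|t_{1}|)$.
The argument in Step 2 of the proof of Proposition~\ref{prop:BCOV:divisor} shows that $f$ is holomorphic across $E$, and then $a=0$.
So $w$ extends pluriharmonically to an open set $Y'\subset Y$ whose complement has codimension at least two.
\par
If $h=1$, then $Y'=Y$ and $w$ is constant.
If $h\geq2$, a general complete intersection curve of large degree through two given points of $M$ is connected and contained in $Y'$.
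Since $w$ is constant on this curve, it is constant on $M$.
\qed

\begin{corollary}
\label{cor:determination}
The variations ${\bf H}^{k}$ and the numbers $\alpha_{E}$ determine the Euler number $\chi$, the exponents of all degenerations,
and the function $\tB$ up to a constant factor.
\end{corollary}

\begin{proof}
Intersecting $B\equiv{\mathcal B}$ with $\Lambda^{h-1}$, we get
$$
\frac{\chi}{12}\,L\cdot\Lambda^{h-1}
=
\sum_{E}\alpha_{E}\,E\cdot\Lambda^{h-1}+\sum_{k}(-1)^{k}\Lambda_{k}\cdot\Lambda^{h-1}.
$$
Since $L\cdot\Lambda^{h-1}>0$ by (H2) and (H3), this determines $\chi$, and hence $dd^{c}\log\tB$.
The rest follows from Theorem~\ref{main:theorem:1}\,(1) and (3).
\end{proof}

\section{Quasi-affineness of the moduli space}
\label{sect:4}

\begin{proof}[Proof of Theorem~\ref{main:theorem:2}]
Let $n$ be odd, let $\chi>-24$, and assume $H^{2p}(X)=H^{p,p}(X)$ for all $p$. The last condition is automatic for $n=3$.
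\par{\em (Step 1) }
For even $k$, we have $c_{1}(\Lambda_{k})=0$, so $\Lambda_{k}\equiv0$ by Lemma~\ref{lemma:nef}. Hence
$$
B\equiv\Lambda+\frac{\chi}{12}\,L
=
\left(1+\frac{\chi}{24}\right)\Lambda-\frac{\chi}{24}\,(\Lambda-2L).
$$
Since ${\mathcal F}^{0}_{n}/{\mathcal F}^{1}_{n}$ is dual to $L$, both $\det{\mathcal F}^{1}_{n}$ and $\det{\mathcal F}^{n}_{n}$ have Chern form $c_{1}(L)$.
So $\Lambda-2L$ is nef by (H2) and Lemma~\ref{lemma:nef}.
Using the first expression for $B$ when $\chi\geq0$ and the second when $-24<\chi<0$, we get
\begin{equation}
\label{eqn:B:positive}
B\equiv\epsilon\Lambda+P,
\qquad
\epsilon\in{\bf Q}_{>0},\quad P\hbox{ nef}.
\end{equation}
\par{\em (Step 2) }
Let $A$ be an ample line bundle on $\oM$.
For $m$ large and divisible, $m\epsilon\Lambda=\pi^{*}H$ for an ample line bundle $H$ on $Y$ such that
$\pi_{*}{\mathcal O}_{\oM}(-A)\otimes H$ is globally generated.
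Since $\pi$ is an isomorphism over $M$, the line bundle $A'=m\epsilon\Lambda-A$ is generated by global sections at the points of $M$.
By \eqref{eqn:B:positive}, the line bundle $A''=mB-A'\equiv mP+A$ is ample.
Since $B$ is supported outside $M$, we have
$$
{\mathcal O}_{M}\cong(A'+A'')|_{M}.
$$
The right hand side is the tensor product of a globally generated line bundle and an ample one.
So ${\mathcal O}_{M}$ is ample, which means that $M$ is quasi-affine \cite[5.1.2]{EGAII}.
\par{\em (Step 3) }
The corresponding component $M_{0}$ of the coarse moduli space without level structure is normal, and $M\to M_{0}$ is finite and surjective.
The norm of the ample line bundle ${\mathcal O}_{M}$ is ${\mathcal O}_{M_{0}}$, and it is ample \cite[6.6.1]{EGAII}.
Hence $M_{0}$ is quasi-affine.
\end{proof}

\section{Complete Weil-Petersson metrics with three moduli}
\label{sect:5}

{\bf Set up. }
In this section, $n=3$, $h=3$, and $\omega=\omega_{\rm WP}$ is complete.
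We set $G=\det{\mathcal F}^{2}_{3}$. As in Section~\ref{sect:4}, we have $\Lambda\equiv2L+G$ and
\begin{equation}
\label{eqn:B:threefold}
B\equiv G+\left(2+\frac{\chi}{12}\right)L,
\qquad
\chi=2h^{1,1}-6\geq-4.
\end{equation}

\subsection{An upper bound for the Yukawa coupling}
\label{sect:5.1}
Write $\omega=\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar{j}}\,dz_{i}\wedge d\bar{z}_{j}$.
The Yukawa coupling $F$ is a holomorphic section of ${\rm Sym}^{3}\Omega^{1}_{M}\otimes L^{\otimes(-2)}$.
In unitary frames, set
$$
\gamma_{i\bar{j}}=\sum_{p,q}F_{ipq}\overline{F_{jpq}},
\qquad
\sigma=|F|^{2}={\rm Tr}\,\gamma.
$$
Then $\gamma$ is the Hermitian form corresponding to $c_{1}(G)$.
By Strominger's formula \cite{Strominger90}, \cite{Lu01}, the curvature of $g$ is
\begin{equation}
\label{eqn:Strominger}
R_{i\bar{j}k\bar{l}}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}+\sum_{m}F_{ikm}\overline{F_{jlm}},
\qquad
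{\rm Ric}=-4g+\gamma.
\end{equation}
The boundedness of $F$ for complete metrics is due to Lu \cite{Lu05}. We need the sharp constant.

\begin{lemma}
\label{lemma:Yukawa}
With $\square=\sum g^{i\bar{j}}\partial_{i}\partial_{\bar{j}}$, one has
\begin{equation}
\label{eqn:Bochner}
\square\sigma=|\nabla F|^{2}+3\,{\rm Tr}(\gamma^{2})-6\sigma\geq\sigma(\sigma-6).
\end{equation}
Moreover, $\sigma\leq6$ on $M$, and $6L-G$ is nef on $\oM$.
\end{lemma}

\begin{proof}
For a holomorphic section, $\square|F|^{2}=|\nabla F|^{2}-\langle KF,F\rangle$, where $K$ is the trace of the curvature with respect to $g$.
On $L^{\otimes(-2)}$ we have $K=-6$, and on $\Omega^{1}_{M}$ we have $K=4-\gamma$ by \eqref{eqn:Strominger}.
Hence $\langle KF,F\rangle=(12-6)\sigma-3\,{\rm Tr}(\gamma^{2})$.
Since $3\,{\rm Tr}(\gamma^{2})\geq\sigma^{2}$, we get \eqref{eqn:Bochner}.
\par
The function $v=(1+\sigma)^{-1/2}$ takes values in $(0,1]$ and satisfies
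$$
\frac{1}{2}\,v^{4}\,\square\sigma=3|\partial v|^{2}-v\,\square v.
$$
Since $g$ is complete and ${\rm Ric}\geq-4g$, the Omori-Yau maximum principle \cite{Yau75} gives a sequence of points along which
$v\to\inf v$, $|\partial v|\to0$ and $\liminf\square v\geq0$.
Along this sequence, $\sigma\to\sup\sigma$ and, by \eqref{eqn:Bochner},
$$
\limsup\frac{\sigma(\sigma-6)}{(1+\sigma)^{2}}\leq0.
$$
Hence $\sup\sigma\leq6$. Then $\gamma\leq6g$, and $6L-G$ is nef by Lemma~\ref{lemma:nef}.
\end{proof}

\subsection{Hodge bundles on the boundary}
\label{sect:5.2}

\begin{lemma}
\label{lemma:boundary}
For every component $D_{i}$ of $D$, one has $(G-2L)\cdot L\cdot D_{i}=0$.
\end{lemma}

\begin{proof}
The bundles $L$, $G$ and $6L-G$ are nef, so $0\leq G\cdot L\cdot D_{i}\leq6\,L^{2}\cdot D_{i}$.
This proves the assertion when $L^{2}\cdot D_{i}=0$. From now on, we assume $L^{2}\cdot D_{i}>0$.
\par
Let $H^{p,q}$ be the Hodge bundle of type $(p,q)$ of ${\rm Gr}^{W}_{p+q}{\bf H}^{3}$ on $D_{i}^{o}$, and let $h^{p,q}_{\lim}$ be its rank.
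These ranks vanish unless $0\leq p,q\leq3$, and
\begin{equation}
\label{eqn:ranks}
\sum_{q}h^{3,q}_{\lim}=1,
\qquad
\sum_{q}h^{2,q}_{\lim}=3.
\end{equation}
Let $d$ be the index with $h^{3,d}_{\lim}=1$.
If $d=0$, then $N_{i}$ annihilates the limit of ${\mathcal F}^{3}_{3}$.
By Wang's criterion \cite[Th.\,1.1]{Wang97}, the center of a disc transversal to $D_{i}^{o}$ is then at finite Weil-Petersson distance.
This contradicts completeness. Hence $d\geq1$.
\par
By (H3) and (H4), we have $L^{2}\cdot D_{i}=\int_{D_{i}^{o}}c_{1}(H^{3,d})^{2}$. Since this is positive, the Higgs field
$$
TD_{i}^{o}\longrightarrow{\rm Hom}(H^{3,d},H^{2,d+1})
$$
is injective at some point by (H2). Thus $h^{2,d+1}_{\lim}\geq2$.
Since $h^{2,4}_{\lim}=0$ and $h^{2,3}_{\lim}=h^{3,2}_{\lim}\leq1$, we get $d=1$ and $h^{2,2}_{\lim}\geq2$.
\par
The flat isomorphism $N_{i}\colon{\rm Gr}^{W}_{4}\to{\rm Gr}^{W}_{2}$ identifies $H^{3,1}$ with $H^{2,0}$.
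So $h^{2,0}_{\lim}=1$, and by \eqref{eqn:ranks} the only non-zero bundles $H^{2,q}$ are $H^{2,2}$ and $H^{2,0}$.
The flat bundle ${\rm Gr}^{W}_{4}$ has Hodge bundles $H^{3,1}$, $H^{2,2}$, $H^{1,3}$, of which the first and the last are dual.
Hence $c_{1}(H^{2,2})=0$. By (H3) and (H4) again,
$$
G\cdot L\cdot D_{i}
=
\int_{D_{i}^{o}}\left\{c_{1}(H^{3,1})+c_{1}(H^{2,2})+c_{1}(H^{2,0})\right\}c_{1}(H^{3,1})
=
2\,L^{2}\cdot D_{i}.
$$
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main:theorem:3}}
\label{sect:5.3}
{\em (Step 1) }
We bound the mean value of $\sigma$ from below.
On the real N\'eron-Severi space of $\oM$, consider the symmetric form $Q(\xi,\eta)=\xi\cdot\eta\cdot L$.
Since $L$ is a limit of ample classes, $Q$ has at most one positive eigenvalue by the Hodge index theorem.
\par
Set $\xi=G-2L$ and $b=4+\chi/12$. By \eqref{eqn:B:threefold}, we have $b>2$ and
$$
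B\equiv\xi+bL=G+(b-2)L.
$$
Since $G$ and $L$ are nef, $Q(B,B)\geq(b-2)^{2}L^{3}>0$.
On the other hand, $B=\sum_{i}\alpha_{i}D_{i}$ is supported on the boundary, so $Q(\xi,B)=0$ by Lemma~\ref{lemma:boundary}.
It follows that $Q(\xi,\xi)\leq0$, and hence
$$
b\,Q(\xi,L)=Q(\xi,B)-Q(\xi,\xi)\geq0.
$$
That is, $G\cdot L^{2}\geq2L^{3}$. By (H3), the volume $\int_{M}\omega^{3}=L^{3}$ is finite and
\begin{equation}
\label{eqn:mean:value}
\int_{M}\sigma\,\omega^{3}=3\int_{M}c_{1}(G)\wedge\omega^{2}=3\,G\cdot L^{2}\geq6\int_{M}\omega^{3}.
\end{equation}
\par{\em (Step 2) }
By Lemma~\ref{lemma:Yukawa} and \eqref{eqn:mean:value}, $\sigma$ is the constant $6$.
So equality holds in \eqref{eqn:Bochner}, which gives
$$
\nabla F=0,
\qquad
\gamma=2g.
$$
Being holomorphic, $F$ is parallel. By \eqref{eqn:Strominger}, the curvature tensor is parallel and ${\rm Ric}=-2g$.
Thus $g$ is locally symmetric.
By completeness, the universal covering $\widetilde{M}$ is a Hermitian symmetric space of non-compact type.
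\par{\em (Step 3) }
In dimension three, $\widetilde{M}$ is the ball ${\bf B}^{3}$, the Siegel upper half-space of degree two,
${\bf B}^{2}\times{\mathfrak H}$, or ${\mathfrak H}^{3}$.
The holonomy group preserves the line spanned by the cubic form $F$, so its semi-simple part fixes $F$.
In the first two cases this part is ${\rm SU}(3)$ or ${\rm SO}(3)$, and neither has a non-zero invariant cubic form on ${\bf C}^{3}$.
In the third case it is ${\rm SU}(2)$. Then $F$ involves only the coordinate of ${\mathfrak H}$, and $\gamma$ has rank at most one.
All three cases contradict $\gamma=2g$. Hence $\widetilde{M}={\mathfrak H}^{3}$.
\par
The invariant metric on ${\mathfrak H}^{3}$ with ${\rm Ric}=-2g$ is $\omega=-dd^{c}\log(\Im z_{1}\,\Im z_{2}\,\Im z_{3})$.
Since $c_{1}(G)=2\omega$, Theorem~\ref{thm:curvature} gives $dd^{c}\log\tB=-b\,\omega$.
So $\log\tB-b\log(\Im z_{1}\,\Im z_{2}\,\Im z_{3})$ is pluriharmonic on the simply connected domain ${\mathfrak H}^{3}$.
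It is therefore equal to $\log|\Psi|^{2}$ for a nowhere vanishing holomorphic function $\Psi$.
\qed

\end{document}
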